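# A necessary and sufficient condition for the solvability of singular 1-Laplace problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Dirichlet problem for $-\Delta_1u=h(u)\mu$ has a nonnegative solution. The nonlinearity $h$ is continuous, with no growth or monotonicity assumption. The datum may be a non-integrable function or a singular measure. We give a formula for the minimal solution and exact criteria for boundedness, finite energy and uniqueness.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary. Let $h:[0,\infty)\to[0,\infty]$ be continuous, and finite on $(0,\infty)$. We study

$$-\Delta_1u=h(u)\,\mu\ \text{ in }\Omega,\qquad u\ge0,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$

### Previous results

The following results concern $\mu=f\,dx$ with $f\ge 0$.

* De Cicco, Giachetti, Oliva and Petitta [1], extending [2], proved existence when $h(\infty)\mathcal S_1\|f\|_{L^N}<1$, where $\mathcal S_1$ is the Sobolev constant. They proved an analogue in $L^{N,\infty}$. For $f>0$ and decreasing $h$ they obtained uniqueness among solutions having a suitable power in $BV(\Omega)$.
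* Latorre, Oliva, Petitta and Segura de León [3] proved existence for $f\in L^1$ when $h(\infty)=0$ or $h$ has a zero. They also studied $h(\infty)>0$, where $f\in W^{-1,\infty}$ is needed, and showed that solutions satisfy $\|h(u)f\|_{W^{-1,\infty}}\le1$. In our notation this gives the necessary condition $\inf h\le\Lambda$.
* Martínez Aparicio, Oliva and Petitta [4] obtained solutions in $BV(\Omega)$ for any singularity of $h$ at $0$, under sufficient conditions that are optimal among Lebesgue spaces. In [5] they developed a sub- and supersolution method in an $L^N$ framework. For concave–convex problems they proved existence for small parameters and nonexistence for large ones. Hardy potentials are treated in [6].
* For convex $\Omega$, $f\equiv1$ and $h(s)=s^{-\gamma}$, the solution is a power of the variational mean curvature of [8]; see [1, 4, 7].

When $f$ may vanish and $h(0)=\infty$, the papers [1, 2, 4, 6] solve the relaxed equation $-\chi^*_{\{u>0\}}\operatorname{div}z=h(u)f$, where $z$ represents $Du/|Du|$.

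### Setting

Call a Borel measure *diffuse* if it vanishes on every Borel set of finite $\mathcal H^{N-1}$ measure. Throughout, $\mu\ne0$ is a nonnegative, $\sigma$-finite, diffuse measure on $\Omega$. This includes $f\,dx$ for every measurable $f:\Omega\to[0,\infty)$.

Write $\mu=f\,m$, where $f$ is finite and $m$ is a finite diffuse measure with $\mathcal L^N\ll m$. If $\mu\ll\mathcal L^N$, take $m=\mathcal L^N$. Otherwise, add to $\mathcal L^N$ a finite measure equivalent to $\mu$. **Unlabelled integrals and "a.e." refer to $m$.** Sets and functions are Borel, and $0\cdot\infty=0$.

Let $T_ks=\min(s,k)$, and let $w^*$ be the precise representative of $w$. Put
$$\|w\|=|Dw|(\Omega)+\int_{\partial\Omega}|w|\,d\mathcal H^{N-1},$$
with $\|w\|=\infty$ if $w\notin BV(\Omega)$. For bounded $w$ and $E\subset\Omega$, define
$$J(w)=\begin{cases}\|w\|&\text{if }w\in BV(\Omega)\text{ and }w=w^*\text{ a.e.},\\ \infty&\text{otherwise,}\end{cases}\qquad P(E)=J(\chi_E).$$
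Thus $P$ is the usual perimeter in $\mathbb R^N$, with sets required to be precisely represented. This requirement is void if $m=\mathcal L^N$.

**Definition.** Let $0\le g\in L^1(m)$. A function $u:\Omega\to[0,\infty)$ *solves* $-\Delta_1u=gm$ if there is a field $z$ with $\|z\|_\infty\le1$ such that, for every $k>0$:

1. $T_ku\in BV_{\rm loc}(\Omega)$ and $T_ku=(T_ku)^*$ a.e.;
2. $-\operatorname{div}z=gm$ and $(z,DT_ku)=|DT_ku|$ in $\Omega$;
3. at $\mathcal H^{N-1}$-a.e. $x\in\partial\Omega$, either $[z,\nu](x)=-1$ or the averages of $T_ku$ on $\Omega\cap B_r(x)$ tend to $0$ as $r\to0$.

A solution of (P) corresponds to $g=h(u)f$. For $m=\mathcal L^N$ this is the unrelaxed definition used for positive data in [3] and, for bounded $u$, in [1].

### Results

Call $\mu$ *quasi-finite* if for every $\varepsilon>0$ there is a set $A$ with $P(A)<\varepsilon$ and $\mu(\Omega\setminus A)<\infty$. Every finite measure is quasi-finite. The weighted Cheeger constant is
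$$\Lambda=\inf\{P(E)/\mu(E):\ P(E)<\infty,\ \mu(E)>0\}\in[0,\infty).$$
In particular, $\Lambda=0$ if $\mu(\Omega)=\infty$. A *Cheeger set* is a set with $0<\mu(E)<\infty$ and $P(E)=\Lambda\mu(E)$.

For quasi-finite $\mu$ and $0<\lambda<\infty$, we show in Section 4 that
$$\mathcal F_\lambda(E)=P(E)+\lambda\mu(\Omega\setminus E)$$
has a smallest minimizer $E_\lambda$. Moreover, $E_\lambda=\{H<\lambda\}$ for a function $H:\Omega\to(0,\infty]$. This function is a weighted version of the curvature of [8], and it does not depend on $h$. Finally, set
$$\phi_-(\lambda)=\inf\{s\ge0:h(s)\le\lambda\},\qquad \phi_+(\lambda)=\sup\{s\ge0:h(s)\ge\lambda\},$$
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

**Theorem A.** *If $h>0$ and (P) has a solution, then $\mu$ is quasi-finite. For every quasi-finite $\mu$ and every $h$, the following hold.*

**(1) Existence.** *Problem (P) has a solution if and only if*

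* *(i) $h(s)\le\Lambda$ for some $s\ge0$, or*
* *(ii) $\inf h=\Lambda$ and there is no Cheeger set.*

*It has a bounded solution if and only if (i) holds.*

**(2) Minimal solution.** *If (P) is solvable, then $\underline u=\phi_-(H)$ is a solution, it lies below every solution, and $\operatorname{ess\,sup}\underline u=\phi_-(\Lambda)$.*

**(3) Energy.** *Every solution satisfies $\|T_ku\|\le kP(\Omega)$ and*
$$\|u\|\ge\|\underline u\|=\int_\Omega H\phi_-(H)\,d\mu .$$
*Hence a solvable problem has a solution in $BV(\Omega)$ if and only if this integral is finite. This is always so in case (i).*

**(4) Uniqueness.** *Every solution satisfies $u\le\phi_+(H)$ $\mu$-a.e. If $\phi_+(H)$ is finite a.e., it is a solution, and then uniqueness $\mu$-a.e. holds if and only if $\phi_-(H)=\phi_+(H)$ $\mu$-a.e. For strictly decreasing $h$, any two solutions agree $\mu$-a.e.*

The function $\phi_+(H)$ is finite a.e. whenever $\limsup_{s\to\infty}h(s)<\Lambda$ or $h(\infty)=0$.

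The Hölder and Sobolev inequalities give $\Lambda\ge(\mathcal S_1\|f\|_{L^N})^{-1}$, and likewise in $L^{N,\infty}$. The hypothesis of [1] therefore implies $h(\infty)<\Lambda$, which is a special case of (i). Compared with the results listed above, Theorem A adds the following.

* The existence criterion is exact, including the threshold case. Only the infimum of $h$, and whether it is attained, matter.
* Non-integrable functions and singular measures are allowed. For $h>0$, the theorem decides solvability for every finite measurable $f\ge0$.
* The unrelaxed equation is solved even when $f$ vanishes, and uniqueness holds on $\{f>0\}$ for strictly decreasing $h$.
* The regularity and uniqueness statements need no a priori global $BV$ assumption. The uniqueness criterion needs no monotonicity.

We deduce Theorem A from a result for general right-hand sides. For $v:\Omega\to[0,\infty)$ and $q\in L^1(m)$, write $-\Delta_1v\ge q$ if
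$$P(E\cap\{v>t\})+\int_{E\cap\{v\le t\}}q\le P(E)\qquad\text{for all }E\subset\Omega,\ t\ge0. \tag{1.1}$$
Call $v$ a *supersolution* for $F$ if $-\Delta_1v\ge F(\cdot,v)$ and $P(\{v>t\})\to0$ as $t\to\infty$. A constant $s\geq0$ is a supersolution exactly when $\int_EF(\cdot,s)\le P(E)$ for all $E$.

**Theorem B.** *Let $F:\Omega\times[0,\infty)\to[0,\infty]$ be Borel in $x$ and continuous in $s$. Assume that $\big(\sup_{a\le s\le b}F(\cdot,s)\big)m$ is quasi-finite whenever $0<a<b<\infty$. Then $-\Delta_1u=F(x,u)m$ has a solution if and only if it has a supersolution. In that case there is a solution lying below every supersolution and every solution.*

We do not use $p$-Laplace approximation. The proofs combine level-set arguments in the spirit of [8, 9] with Sattinger's monotone iteration, which was adapted to the 1-Laplacian in [5]. The field $z$ is constructed only after all limits have been taken. This is what removes the factor $\chi^*_{\{u>0\}}$.

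## 2. A geometric form of the equation

We use standard $BV$ theory from [10]. In particular, the approximate discontinuity set of a $BV$ function is $\sigma$-finite for $\mathcal H^{N-1}$, and hence $m$-null.

The first lemma is classical for $m=\mathcal L^N$. For related statements with measures, see [13, 14].

**Lemma 1.**

* (a) $J$ is convex and positively 1-homogeneous. Also $P(\Omega)<\infty$, and $P(E)=0$ if and only if $m(E)=0$.
* (b) If $w_j\to w$ a.e. with a uniform bound, then $J(w)\le\liminf J(w_j)$.
* (c) $J(w)=\int_0^\infty P(\{w>t\})\,dt$ for bounded $w\ge0$.
* (d) $P(E\cap V)+P(E\cup V)\le P(E)+P(V)$.

*Proof.* Part (a) follows from the definition and the linearity of approximate limits.

(b) We may assume $\sup_jJ(w_j)<\infty$. Then $w\in BV(\Omega)$ and $\|w\|\le\liminf\|w_j\|$, so it remains to show $w=w^*$ a.e. The functions $y_j=|w_j-w|$ are bounded in $BV\cap L^\infty$ and tend to $0$ in $L^1(dx)$. Since $y_j^*=|w_j-w^*|$ a.e., it suffices to prove $\int y_j^*\to0$.

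For each $c>0$, the set where $\limsup_{r\to0}r^{1-N}m(B_r(x))\ge c$ has finite $\mathcal H^{N-1}$ measure [10, Theorem 2.56]. Hence $r^{1-N}m(B_r(x))\to0$ a.e. Given $\varepsilon>0$, Egorov's theorem provides a set $K$ and $\delta>0$ with
$$m(\Omega\setminus K)<\varepsilon,\qquad m(B_r(x))\le\varepsilon r^{N-1}\quad(x\in K,\ r\le5\delta).$$

Suppose $|E|<\frac12|B_\delta|$, and let $E^1$ be the set of density points of $E$. Each $x\in K\cap E^1$ is the centre of a ball of radius $r_x<\delta$ that is exactly half filled by $E$. The relative isoperimetric inequality gives $r_x^{N-1}\le C|D\chi_E|(B_{r_x}(x))$. The $5r$-covering lemma then yields
$$m(K\cap E^1)\le C\varepsilon|D\chi_E|(\mathbb R^N).$$
For large $j$ this applies to all the sets $E=\{y_j>t\}$ with $t>\varepsilon$, and $\{y_j^*>t\}\subset E^1$ a.e. Integrating in $t$ and using the classical coarea formula,
$$\int y_j^*\le\varepsilon m(\Omega)+\varepsilon\|y_j\|_\infty+C\varepsilon\|y_j\|.$$
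This proves (b).

(c) By (b), the integrand is lower semicontinuous outside a countable set, so it is measurable. If $w\notin BV(\Omega)$, both sides are infinite by the classical coarea formula.

Let $w\in BV(\Omega)$. For Lebesgue-a.e. $t$, the set $\{w>t\}$ has finite classical perimeter and $m(\{w^*=t\})=0$. For such $t$ we have $\chi^*_{\{w>t\}}=\chi_{\{w^*>t\}}$ a.e. Thus $P(\{w>t\})$ is the classical perimeter if $m(\{w>t\}\triangle\{w^*>t\})=0$, and is infinite otherwise. Now use the classical coarea formula and
$$\int_0^\infty m(\{w>t\}\triangle\{w^*>t\})\,dt=\int|w-w^*|.$$

(d) Apply (c) and (a) to $\chi_E+\chi_V$. ∎

Call $g\in L^1(m)$, of either sign, *admissible* if $\int_Eg\le P(E)$ for every $E\subset\Omega$. A set for which equality holds is *$g$-tight*. A pair $(u,g)$, with $u:\Omega\to[0,\infty)$, is *calibrated* if $g$ is admissible and $\{u>t\}$ is $g$-tight for every $t\ge0$.

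**Lemma 2.** Let $g$ be admissible.

* (a) Finite unions, finite intersections and a.e. limits of tight sets are tight. Hence $(u,g)$ is calibrated as soon as $\{u>t\}$ is tight for almost every $t>0$.
* (b) If $V$ is tight, then $P(E\cap V)+\int_{E\setminus V}g\le P(E)$ for all $E$. In particular, a calibrated pair satisfies $-\Delta_1u\ge g$.
* (c) If $E$ is tight, then $P(E)-P(E\cap V)\le\int_{E\setminus V}g$ for all $V$.
* (d) For bounded $w\ge0$ we have $\int gw\le J(w)$, with equality if and only if $(w,g)$ is calibrated.

*Proof.* If $E$ and $V$ are tight, then
$$\int_{E\cap V}g+\int_{E\cup V}g\le P(E\cap V)+P(E\cup V)\le P(E)+P(V)=\int_Eg+\int_Vg.$$
The two ends are equal, so $E\cap V$ and $E\cup V$ are tight. Limits are handled by Lemma 1(b) and dominated convergence. This proves (a).

For (b), Lemma 1(d) gives $P(E\cap V)+\int_{E\cup V}g\le P(E)+\int_Vg$. Part (c) is admissibility applied to $E\cap V$. Part (d) follows from (a), Lemma 1(c) and the layer-cake formula. ∎

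We recall the pairing theory of [11, 12]; see also [1, Section 2]. Suppose $\|z\|_\infty\le1$ and $\operatorname{div}z$ is a finite measure. For $v\in BV_{\rm loc}\cap L^\infty$, the distribution
$$\langle(z,Dv),\varphi\rangle=-\int v^*\varphi\,d(\operatorname{div}z)-\int vz\cdot\nabla\varphi\,dx$$
is a measure with $|(z,Dv)|\le|Dv|$. The normal trace satisfies $|[z,\nu]|\le1$. If also $v\in BV(\Omega)$, then
$$-\int_\Omega v^*\,d(\operatorname{div}z)=(z,Dv)(\Omega)-\int_{\partial\Omega}v[z,\nu]\,d\mathcal H^{N-1}. \tag{2.1}$$

**Proposition 3.** Let $0\le g\in L^1(m)$. Then $u$ solves $-\Delta_1u=gm$ if and only if $(u,g)$ is calibrated. In that case
$$\|T_ku\|=\int gT_ku\le kP(\Omega),\qquad \|u\|=\int gu=\int_0^\infty P(\{u>t\})\,dt. \tag{2.2}$$

*Proof.* Let $u$ be a solution. Formula (2.1) with $v=\chi_E$ shows that $g$ is admissible.

Since $\partial\Omega$ is Lipschitz, there are $\varphi_j\in C_c^1(\Omega)$ with $0\le\varphi_j\le1$, $\varphi_j\to1$ pointwise, and $\int|\nabla\varphi_j|\,dx\le C$. By the definition of the pairing,
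$$\int\varphi_j\,d|DT_ku|=\int\varphi_jgT_ku-\int T_ku\;z\cdot\nabla\varphi_j\,dx\le k\int g+kC.$$
Hence $T_ku\in BV(\Omega)$. Its trace is the limit of its averages, so condition 3 becomes $T_ku\,(1+[z,\nu])=0$ on $\partial\Omega$. Now (2.1) gives $\int gT_ku=J(T_ku)$. As $k$ is arbitrary, $(u,g)$ is calibrated by Lemma 2(d).

Conversely, let $(u,g)$ be calibrated. For $\varphi\in C_c^1(\Omega)$, Lemma 2(d) gives
$$\Big|\int g\varphi\Big|\le\int g|\varphi|\le\int|\nabla\varphi|\,dx.$$
The Hahn–Banach theorem provides $z$ with $\|z\|_\infty\le1$ and $-\operatorname{div}z=gm$. Also $J(T_ku)=\int gT_ku<\infty$, which gives condition 1. By (2.1),
$$\big(|DT_ku|-(z,DT_ku)\big)(\Omega)+\int_{\partial\Omega}T_ku\,(1+[z,\nu])\,d\mathcal H^{N-1}=0.$$
The measure and the boundary integrand are nonnegative, so both vanish. This gives conditions 2 and 3.

Finally, (2.2) follows from $\int g\le P(\Omega)$ and the coarea formula. ∎

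## 3. Proof of Theorem B

A solution $u$ is a supersolution. Indeed, (1.1) holds by Lemma 2(b), and $P(\{u>t\})=\int_{\{u>t\}}F(\cdot,u)\to0$. We prove the converse in three steps.

**Step 1: an order-preserving resolvent.** Fix $n\ge1$ and a bounded $b\ge0$. Consider
$$J(w)+\frac n2\int(w-b/n)^2$$
on bounded functions $w\ge0$. Truncating $w$ at $M=\|b\|_\infty/n$ does not increase this functional. On the closed bounded convex set $\{0\le w\le M\}\subset L^2(m)$, it is strictly convex and lower semicontinuous. It therefore has a unique minimizer $w=R(b)$.

Comparison with $w+\varepsilon\chi_E$ shows that $b-nw$ is admissible. Comparison with $(1-\varepsilon)w$ gives $J(w)\le\int(b-nw)w$. Thus $(w,b-nw)$ is calibrated.

We claim that
$$-\Delta_1v\ge q\ \text{ and }\ b\le q+nv\quad\Longrightarrow\quad R(b)\le v. \tag{3.1}$$
Let $D_t=\{v\le t<w\}$. Apply (1.1) and Lemma 2(c) with $E=\{w>t\}$ to obtain
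$$\int_{D_t}q\le\int_{D_t}(b-nw)\le\int_{D_t}q-n\int_{D_t}(w-v).$$
So $m(D_t)=0$ for every rational $t\ge0$, which proves (3.1). Taking $v=R(b')$ and $q=b'-nv$ shows that $R$ preserves order.

**Step 2: Lipschitz nonlinearities.** Define
$$F_n(x,s)=\min\Big\{(n-s)^+,\ \inf_{r\ge0}\big(F(x,r)+n|s-r|\big)\Big\}.$$
The infimum can be taken over rational $r$, so $F_n$ is Borel. It is bounded and $n$-Lipschitz in $s$, and $0\le F_n\le F_{n+1}\le F$. Moreover,
$$s_n\to s\in[0,\infty)\quad\Longrightarrow\quad F_n(x,s_n)\to F(x,s). \tag{3.2}$$
The upper bound in (3.2) follows from $F_n\le F$. For the lower bound, let $c<F(x,s)$ and choose $\delta$ with $F(x,r)>c$ for $|r-s|<2\delta$. Then $F_n(x,s_n)\ge\min\{n-s_n,c,n\delta\}$ for large $n$.

Fix $n$, and set
$$w_0=0,\qquad w_{j+1}=R\big(F_n(\cdot,w_j)+nw_j\big).$$
The map $s\mapsto F_n(x,s)+ns$ is nondecreasing, so $(w_j)$ is nondecreasing. By (3.1) and induction, $w_j\le v$ whenever $-\Delta_1v\ge F_n(\cdot,v)$. In particular $w_j\le n$.

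Let $u_n=\lim_jw_j$. The admissible functions
$$F_n(\cdot,w_j)-n(w_{j+1}-w_j)$$
converge boundedly to $g_n=F_n(\cdot,u_n)$. Their tight sets $\{w_{j+1}>t\}$ increase to $\{u_n>t\}$. By Lemma 1(b), $(u_n,g_n)$ is calibrated.

By construction, $u_n$ lies below every $v$ with $-\Delta_1v\ge F_n(\cdot,v)$. Hence $u_n\le u_{n+1}$, and $u_n$ lies below every supersolution for $F$.

**Step 3: the limit.** Let $v$ be a supersolution for $F$. Then $u=\lim u_n\le v$ is finite a.e. By (3.2), $g_n\to g=F(\cdot,u)$ a.e. Fatou's lemma shows that $g$ is integrable and admissible.

Fix $t>0$ and $\varepsilon>0$. Choose $T>t$ with $P(\{v>T\})<\varepsilon$. Then choose $A$ with $P(A)<\varepsilon$ such that $G=\sup_{t\le s\le T}F(\cdot,s)$ is integrable on $\Omega\setminus A$. Put $A'=A\cup\{v>T\}$. Admissibility gives $\int_{A'}g_n\le2\varepsilon$. On $\{u_n>t\}\setminus A'$ we have $g_n\le G$. Since $\{u_n>t\}$ increases to $\{u>t\}$, Lemma 1(b) and dominated convergence yield
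$$P(\{u>t\})\le\liminf_n\int_{\{u_n>t\}}g_n\le2\varepsilon+\int_{\{u>t\}}g.$$
Thus $(u,g)$ is calibrated, and $u$ is a solution by Proposition 3. It does not depend on $v$, so it lies below every supersolution. ∎

## 4. The weighted curvature

**Proposition 4.** Let $\mu$ be quasi-finite. There is $H:\Omega\to(0,\infty]$ with the following properties.

* (a) $Hf$ is admissible; in particular $H<\infty$ $\mu$-a.e. The sets $\{H<\lambda\}$ for $\lambda\le\infty$, and $\{H\le\lambda\}$ for $\lambda<\infty$, are $Hf$-tight.
* (b) $\operatorname{ess\,inf}H=\Lambda$. Moreover, $m(\{H=\Lambda\})>0$ if and only if a Cheeger set exists.
* (c) For $0<\lambda<\infty$, the set $E_\lambda=\{H<\lambda\}$ minimizes $\mathcal F_\lambda$ and is contained a.e. in every minimizer.

*Proof.* Apply Theorem B to $F(x,s)=(1/s-1)^+f(x)$. The constant $1$ is a supersolution, so there is a minimal solution $w\le1$. Set $H=1/w-1\in[0,\infty]$.

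(a) The pair $(w,Hf)$ is calibrated, and $\{H<\lambda\}=\{w>1/(1+\lambda)\}$. The sets $\{H\le\lambda\}$ are limits of such sets, so Lemma 2(a) applies.

(b) Suppose $C=\{H\le\lambda\}$ is not null, where $0\le\lambda<\infty$. Then
$$0<P(C)=\int_CH\,d\mu\le\lambda\mu(C).$$
Hence $\lambda>0$, $\mu(C)>0$ and $\Lambda\le\lambda$. This shows that $H>0$ and $H\ge\Lambda$ a.e. It also shows that $\{H\le\Lambda\}$ is a Cheeger set if it is not null.

If $H\ge\lambda$ a.e., admissibility gives $\lambda\mu(E)\le P(E)$ for all $E$, so $\lambda\le\Lambda$. Finally, a Cheeger set $E$ satisfies $\int_EH\,d\mu\le P(E)=\Lambda\mu(E)$. Therefore $H=\Lambda$ $\mu$-a.e. on $E$.

(c) For every $E$,
$$\mathcal F_\lambda(E)\ge\int_EH\,d\mu+\lambda\mu(\Omega\setminus E)\ge\int_\Omega\min(H,\lambda)\,d\mu.$$
The right side is finite, and equality holds for $E=E_\lambda$. So every minimizer $E$ is $Hf$-tight and satisfies $\mu(E_\lambda\setminus E)=0$.

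Put $\tau=1/(1+\lambda)$. Let $w'=\tau$ on $E_\lambda\setminus E$, and $w'=w$ elsewhere. Then $F(\cdot,w')=Hf$ a.e. The set $\{w'>t\}$ equals $\{w>t\}$ for $t<\tau$, and $\{w>t\}\cap E$ for $t\ge\tau$. These sets are tight, so $w'$ is a solution. Minimality gives $w\le w'$, that is, $m(E_\lambda\setminus E)=0$. ∎

**Lemma 5.** Let $\psi:(0,\infty]\to[0,\infty]$ be nonincreasing, with $\psi(\infty)=0$. Suppose that $u=\psi(H)$ is finite a.e., that $h(u)\le H$ a.e., and that $h(u)=H$ a.e. on $\{u>0\}$. Then $u$ solves (P).

*Proof.* The function $h(u)f\le Hf$ is admissible. Each set $\{u>t\}$, $t\ge0$, is one of the sets in Proposition 4(a), and $h(u)f=Hf$ on it. Apply Proposition 3. ∎

Both $\phi_-$ and $\phi_+$ are nonincreasing and vanish at $\infty$. By continuity of $h$, we have $h(\phi_\pm(\lambda))=\lambda$ when $0<\phi_\pm(\lambda)<\infty$, and $h(0)\le\lambda$ when $\phi_\pm(\lambda)=0$. Consequently,
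$$\text{each of }\phi_-(H),\ \phi_+(H)\text{ solves (P) whenever it is finite a.e.} \tag{4.1}$$

## 5. Proof of Theorem A

For $t>0$ let $\underline h(t)=\min_{[0,t]}h<\infty$. By continuity,
$$\phi_-(\lambda)>t\iff\lambda<\underline h(t). \tag{5.1}$$
For a solution $u$, write $U_t=\{u>t\}$.

**Necessity of quasi-finiteness.** If $u$ is a solution, Proposition 3 gives
$$P(U_t)=\int_{U_t}h(u)\,d\mu\xrightarrow[t\to\infty]{}0,\qquad \underline h(t)\,\mu(\Omega\setminus U_t)\le P(\Omega).$$
If $h>0$, then $\underline h(t)>0$, so $\mu$ is quasi-finite.

From now on $\mu$ is quasi-finite.

**Proof of (2).** Let $u$ be a solution, let $t>0$, and suppose $\lambda=\underline h(t)>0$. Outside $U_t$ we have $h(u)\ge\lambda$. Lemma 2(b) therefore gives
$$P(E_\lambda\cap U_t)+\lambda\mu(E_\lambda\setminus U_t)\le P(E_\lambda).$$
Hence $E_\lambda\cap U_t$ also minimizes $\mathcal F_\lambda$. By Proposition 4(c), $E_\lambda\subset U_t$ a.e.

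By (5.1), this says $\{\phi_-(H)>t\}\subset U_t$ a.e. The same inclusion is trivial if $\underline h(t)=0$. Thus $\phi_-(H)\le u$ a.e., and $\phi_-(H)$ is a solution by (4.1).

By (5.1) and Proposition 4(b), the set $\{\phi_-(H)>t\}$ is non-null exactly when $\Lambda<\underline h(t)$, that is, when $t<\phi_-(\Lambda)$. So $\operatorname{ess\,sup}\phi_-(H)=\phi_-(\Lambda)$.

**Proof of (1).** By (2) and (4.1), problem (P) is solvable if and only if $\phi_-(H)<\infty$ a.e. It has a bounded solution if and only if $\phi_-(\Lambda)<\infty$, which is (i).

Suppose (i) fails, so that $h>\Lambda$ everywhere. If $\inf h>\Lambda$, then $\phi_-(H)=\infty$ on the non-null set $\{H<\inf h\}$, and there is no solution. If $\inf h=\Lambda$, then $\{\phi_-(H)=\infty\}=\{H=\Lambda\}$ a.e. By Proposition 4(b), this set is null exactly when there is no Cheeger set.

**Proof of (3).** The bound on $\|T_ku\|$ and the formula for $\|\underline u\|$ follow from (2.2), because $h(\underline u)=H$ on $\{\underline u>0\}$. Apply Lemma 2(b) with $g=h(\underline u)f$, $V=\{\underline u>t\}$ and $E=U_t\supset V$. This gives $P(\{\underline u>t\})\le P(U_t)$. Integrating in $t$ yields $\|\underline u\|\le\|u\|$.

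**Proof of (4).** Let $u$ be a solution and $t>0$. The set
$$I_t=\{\lambda\in(0,\infty):\ h<\lambda\text{ on }(t,\infty)\}$$
is empty or a half-line. Let $\lambda\in I_t$. Use Lemma 2(b) for $Hf$ and Lemma 2(c) for $h(u)f$:
$$\int_{U_t\setminus E_\lambda}H\,d\mu\le P(U_t)-P(U_t\cap E_\lambda)\le\int_{U_t\setminus E_\lambda}h(u)\,d\mu<\infty.$$
On $U_t\setminus E_\lambda$ we have $h(u)<\lambda\le H$, so this set is $\mu$-null. Exhausting $I_t$ by countably many closed half-lines gives $\mu(U_t\cap\{H\in I_t\})=0$.

If $H(x)<\infty$ and $\phi_+(H(x))<t<u(x)$, then $x\in U_t\cap\{H\in I_t\}$. Letting $t$ run through the positive rationals, we obtain $u\le\phi_+(H)$ $\mu$-a.e.

The uniqueness criterion now follows from (2) and (4.1). If $h$ is strictly decreasing, then $\phi_-=\phi_+$. ∎

## 6. Consequences and examples

**Corollary 6 (the data of [1]).** Let $\mu=f\,dx$ with $f\in L^N(\Omega)$. Then (P) is solvable if and only if $h(s)\le\Lambda$ for some $s\ge0$. In that case $\underline u\in BV(\Omega)\cap L^\infty(\Omega)$. Each root $s>0$ of $h(s)=\Lambda$ is the essential supremum of a solution.

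*Proof.* For $\lambda>\Lambda$, the Hölder and Sobolev inequalities give
$$0<P(E_\lambda)\le\lambda\mu(E_\lambda)\le\lambda\mathcal S_1\|f\|_{L^N(E_\lambda)}P(E_\lambda).$$
Letting $\lambda\downarrow\Lambda$ shows that $\{H=\Lambda\}$ is not null. So a Cheeger set exists, and (ii) cannot occur. For the last claim, use Lemma 5 with $\psi=s$ on $(0,\Lambda]$ and $\psi=\phi_-$ on $(\Lambda,\infty]$. ∎

For example, let $h(s)=\kappa(s^{-\gamma}+s^q)$ with $\kappa,\gamma,q>0$. The exact existence threshold is $\kappa^*=\Lambda/\min_{s>0}(s^{-\gamma}+s^q)$. There are at least two solutions for $\kappa<\kappa^*$, at least one for $\kappa=\kappa^*$, and none for $\kappa>\kappa^*$.

**Corollary 7 (dominated right-hand sides).** Let $\mu$ be quasi-finite and assume (i) or (ii). Let $F$ be Borel in $x$ and continuous in $s$, with $0\le F(x,s)\le h(s)f(x)$. Then $-\Delta_1u=F(x,u)m$ has a minimal solution $u$, and it satisfies $u\le\underline u$ and $\|u\|\le\|\underline u\|$.

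*Proof.* The function $\underline u$ is a supersolution for $F$, so Theorem B applies. The energies are compared as in the proof of (3). ∎

**Corollary 8 (the model problem).** Let $h(s)=s^{-\gamma}$ with $\gamma>0$. Then (P) is solvable if and only if $\mu$ is quasi-finite, and every solution equals $H^{-1/\gamma}$ $\mu$-a.e. If $\mu$ is quasi-finite and $\gamma<1$, a solution in $BV(\Omega)$ exists if and only if, for some $C$,
$$\int v^{1-\gamma}\,d\mu\le C\,J(v)^{1-\gamma}\quad\text{for all bounded }v\ge0. \tag{6.1}$$

*Proof.* If $\Lambda>0$, then (i) holds. If $\Lambda=0$, there is no Cheeger set by Lemma 1(a), so (ii) holds. The first assertions now follow from Theorem A.

For a solution $u\in BV(\Omega)$, Hölder's inequality, Lemma 2(d) and (2.2) give
$$\int v^{1-\gamma}d\mu\le\Big(\int vu^{-\gamma}d\mu\Big)^{1-\gamma}\Big(\int u^{1-\gamma}d\mu\Big)^\gamma\le J(v)^{1-\gamma}\|u\|^\gamma.$$
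Conversely, (2.2) and (6.1) give $\|T_ku\|\le\int(T_ku)^{1-\gamma}d\mu\le C\|T_ku\|^{1-\gamma}$. Hence $\|u\|\le C^{1/\gamma}$. ∎

In the examples, $\Omega=B_1$ and $N\ge2$. The function $(N-1)/|x|=\operatorname{div}(x/|x|)$ is admissible, and centred balls are tight for it. Let $a$ be positive, continuous and increasing on $(0,1)$, and put
$$f(x)=\frac{N-1}{|x|\,a(|x|)}.$$
Then $1/a(|x|)$ solves (P) for $h(s)=1/s$. By Corollary 8, $H=a(|x|)$.

**Example 1 (non-integrable data).** For every $\beta>1$, including $\beta\ge N$, the problem with $f=|x|^{-\beta}$ and $h(s)=s^{-\gamma}$ has the unique solution $\big((N-1)|x|^{\beta-1}\big)^{-1/\gamma}$.

In contrast, $f=(1-|x|)^{-1}$ is not quasi-finite. Indeed, $\mathcal H^{N-1}(A\cap\partial B_r)\le P(A)$ for almost every $r$, so $\int_{\Omega\setminus A}f\,dx=\infty$ when $P(A)$ is small. For this datum, (P) has no solution for any positive $h$.

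**Example 2 (both threshold behaviours occur).** Let $h(s)=1+1/s$. For $a(r)=1+r$ we have $\Lambda=1$, there is no Cheeger set, and $u=1/|x|$ is the solution. For $f\equiv N$ we again have $\Lambda=1$, but $B_1$ is a Cheeger set and there is no solution. So $h$ and $\Lambda$ alone do not determine solvability.

**Example 3 (diffuseness cannot be dropped).** Let $h(s)=s^{-\gamma}$, and let $\mu$ be $\mathcal H^{N-1}$ restricted to a disc $D\subset\Omega\cap\{x_N=0\}$. Suppose $u$ is a solution, with $g=h(u)$ evaluated on $D$ at any value between the two traces of $u$.

The jump of the normal trace of $z$ across $D$ is at most $2$, so $g\le2$. The first part of the proof of Proposition 3 gives $v=T_ku\in BV(\Omega)$ and $\|v\|=\int v^*g\,d\mu$. Extending $v$ by zero,
$$|Dv|(\mathbb R^N)\le\int_D(v^++v^-)\,d\mathcal H^{N-1}\le|D_Nv|(\mathbb R^N).$$
Hence $D_1v=0$. Since $v$ has compact support, $v=0$. Then $g=\infty$ on $D$, a contradiction. So Corollary 8 fails for this finite measure, although it is absolutely continuous with respect to $\mathcal H^{N-1}$.
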